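\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ik}{\mathbf{k}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kP}{\mathfrak{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fact}{\mathrm{fact}}
\newcommand{\Qfact}{\IQ\text{-}\mathrm{fact}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
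\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\title[Products of factorial and $\IQ$-factorial varieties]{A local proof of the product theorem for factorial and $\IQ$-factorial varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Boissi\`ere, Gabber and Serman showed that, for varieties over an algebraically closed field, local factoriality and $\IQ$-factoriality are open conditions and are preserved by products; for $\IQ$-factorial products the field must not be algebraic over a finite field. We give simpler proofs of these four theorems. The product theorem for local factoriality is obtained by commutative algebra alone, without any abelian variety.
\end{abstract}

\maketitle

\section*{Introduction}

A Weil divisor on a product $X\times Y$ need not be linearly equivalent to a sum of divisors coming from the factors, as the diagonal in the square of an elliptic curve shows. Moreover, a factorial local ring may acquire new divisor classes when it is completed. It is therefore not obvious that local factoriality passes to products, or that the question can be settled in a completed local ring.

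We fix an algebraically closed field $\ik$ of any characteristic. Varieties are integral separated $\ik$-schemes of finite type, and products are taken over $\ik$.

We reprove four theorems of Boissi\`ere, Gabber and Serman~\cite{BGS}. The first two concern factoriality.

\begin{theo}
The points of a variety whose local ring is factorial form an open set.
\end{theo}

\begin{theo}
If the varieties $X$ and $Y$ are locally factorial, so is $X\times Y$.
\end{theo}

In the other two, the local class groups are only required to be torsion.

\begin{theo}
The points of a variety whose local ring is $\IQ$-factorial form an open set.
\end{theo}

\begin{theo}
Assume that $\ik$ is not algebraic over a finite field. If the varieties $X$ and $Y$ are locally $\IQ$-factorial, so is $X\times Y$.
\end{theo}

As in~\cite{BGS}, we determine more precisely the factorial and $\IQ$-factorial loci of a product (Theorems~\ref{th:prod} and~\ref{th:Qprod}).

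Openness was proved earlier by Bingener and Flenner~\cite{BF} when a resolution of singularities exists; for a stronger finiteness statement, see Koll\'ar~\cite[Theorem~137]{Kollar}. Products with one smooth and one geometrically factorial factor are covered by Boutot~\cite[III.2.14]{Boutot}. The only proof of the general product theorems known to us is that of~\cite{BGS}, and it is global. One compactifies the factors, shows that the dual of the Albanese variety represents families of algebraically trivial Weil divisors, proves that the Albanese map is regular at factorial points, and writes each divisorial correspondence as a pull-back from the product of the two Albanese varieties.

We replace these steps by one local statement (Proposition~\ref{prop:axes}): \emph{a divisor on a product of normal varieties which is Cartier at the generic points of $\{x\}\times Y$ and of $X\times\{y\}$ is Cartier at $(x,y)$.} It is proved by restricting to formal arcs in $Y$. When $x$ and $y$ are factorial points, its hypotheses follow from generic flatness, and this gives the second theorem. For openness, we observe that algebraically trivial divisors are controlled by the finitely many singular points of depth two. Two classical global results used in~\cite{BGS} are still needed. The finite generation of the N\'eron--Severi group is used only for openness. A theorem of Frey and Jarden, which we apply to quotients of Jacobians of curves, is used only for $\IQ$-factoriality.

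Several of our tools are borrowed. Lemma~\ref{lem:RS} is the theorem of Ramanujam and Samuel, with its usual proof. Its combination with generic flatness, and the way the two global results enter, come from~\cite{BGS}. Lemma~\ref{lem:lift} is an elementary form of the valuative criterion of flatness~\cite[11.8.1]{EGA}; the idea of applying that criterion to a matrix whose kernel is a given reflexive sheaf is taken from Lee and Nakayama~\cite[Proposition~3.19]{LN}. A related reduction to power series in one variable appears in Paran and Vo~\cite[\S4]{PV}. The depth argument in Proposition~\ref{prop:open} is modelled on the Danilov--Samuel theorem as treated by Lipman~\cite{Lipman}; see also~\cite[Expos\'e~XI]{SGA2}. We prove all these lemmas, and assume no result of~\cite{BGS}.

Sections~\ref{sec:div} and~\ref{sec:mod} contain the preliminaries, and Section~\ref{sec:arcs} the local criterion. Factoriality is treated in Sections~\ref{sec:open} and~\ref{sec:prod}, and $\IQ$-factoriality in Section~\ref{sec:Q}. For the second theorem alone, one can go directly from Section~\ref{sec:arcs} to Theorem~\ref{th:closed}.

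\section{Divisors and factoriality}\label{sec:div}

\subsection{}
Divisors are Weil divisors, and points are not assumed to be closed. If $X$ is a normal variety with smooth locus $X_\reg$, its class group is $\Cl(X)=\Pic(X_\reg)$. For $x\in X$, the map $\Cl(X)\to\Cl(\cO_{X,x})$ is surjective, and its kernel consists of the classes which are Cartier at $x$. A point $x$ of a variety $X$ is \emph{factorial} (resp.\ \emph{$\IQ$-factorial}) if $\cO_{X,x}$ is normal and $\Cl(\cO_{X,x})$ is zero (resp.\ torsion). We write $X^\fact$ and $X^{\Qfact}$ for the sets of these points. Both are stable under generization.

We use the following standard facts. The normal locus of a variety is open, and a product of normal varieties is a normal variety~\cite[\S\S6.13, 6.14]{EGA}. The completed local rings of a normal variety are normal domains (Zariski; see~\cite[7.8.3]{EGA}). A coherent sheaf on a product of varieties $X\times Y$ is flat over a dense open subset of $Y$~\cite[6.9.1]{EGA}.

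\subsection{}\label{sub:fibres}
Let $X$ and $Y$ be normal varieties and let $x\in X$. The fibre $\{x\}\times Y$ is integral, and we denote its generic point by $(x,\eta_Y)$. Each $y\in Y(\ik)$ defines a point $(x,y)$ of this fibre.

Suppose that $Y$ is smooth, and let $D$ be a divisor on $X\times Y$. The sheaf $\cO(D)$ is invertible on $X_\reg\times Y$. For $y\in Y(\ik)$, its restriction to $X_\reg\times\{y\}$ defines a class
\[
D_y\in\Cl(X).
\]
If $D$ is Cartier at $(x,y)$, then $D_y$ is Cartier at $x$. For divisors $E$ on $X$ and $F$ on $Y$, the class $(E\times Y)_y$ is that of $E$, and $(X\times F)_y=0$.

\section{Divisorial modules}\label{sec:mod}

\subsection{}\label{sub:matrix}
Let $R$ be a normal noetherian domain. A finite $R$-module $M$ is \emph{divisorial} if it is reflexive of rank one. Recall that the kernel of a matrix over $R$ is reflexive, and that a map of reflexive modules which is bijective in codimension one is bijective.

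Dualizing a finite presentation of $M^\vee$, we write a divisorial module as a kernel:
\[
0\longrightarrow M\longrightarrow R^p\stackrel{\phi}{\longrightarrow}R^q .
\]
On the open set $\Omega\subset\Spec R$ where $M$ is invertible, the presentation splits locally, so that $\ker\phi$ commutes there with every base change. Hence, if $R\to R'$ is a homomorphism to a normal noetherian domain and the preimage $\Omega'$ of $\Omega$ is not empty, then \emph{$\ker(\phi\otimes R')$ is divisorial and $M\otimes R'\to\ker(\phi\otimes R')$ is bijective over~$\Omega'$.}

\begin{lemma}[Ramanujam--Samuel, cf.\ {\cite[21.14.1]{EGA}}]\label{lem:RS}
Let $(A,\km)$ be a complete normal noetherian local $\ik$-algebra and let $T=A[[t_1,\dots,t_n]]$. A divisorial $T$-module $M$ which is free at the prime $\km T$ is free.
\end{lemma}

\begin{proof}
A linear form $M\to T$ which is bijective at $\km T$ identifies $M$ with a divisorial ideal not contained in $\km T$. It is thus enough to show that a prime $\kP\not\subset\km T$ of height one is principal. Take $e\in\kP\setminus\km T$. As $\ik$ is infinite, we may assume after a linear change of variables that $e(0,\dots,0,t_n)$ is nonzero modulo $\km$. Replacing $A$ by $A[[t_1,\dots,t_{n-1}]]$, we are reduced to $T=A[[t]]$.

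By Weierstrass division, $T/eT$ is finite over $A$, and hence so is $T/\kP$. We have $\kP\cap A=0$: otherwise $\kP$ would contain, and so be equal to, the nonzero prime $(\kP\cap A)T\subset\km T$. Since $A$ is normal, the minimal polynomial $F$ of the image of $t$ in $T/\kP$ lies in $A[t]$, and it generates $\kP\cap A[t]$. Weierstrass division of an element of $\kP$ by $F$ leaves a remainder in $\kP\cap A[t]$. Therefore $\kP=FT$.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $X$ be a normal variety, $Y$ a smooth variety, $D$ a divisor on $X\times Y$ and $x\in X$. The following are equivalent:
\begin{enumerate}
\item $D_y$ is Cartier at $x$ for a Zariski dense set of points $y\in Y(\ik)$;
\item $D$ is Cartier at $(x,\eta_Y)$;
\item $D$ is Cartier at $(x,y)$ for every $y\in Y(\ik)$.
\end{enumerate}
When they hold, every $D_y$ is Cartier at $x$.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). We may assume that $X$ and $Y$ are affine. Write the module $M$ of sections of $\cO(D)$ as $\ker\phi$, as in~\ref{sub:matrix}, and shrink $Y$ so that $\coker\phi$ is flat over $Y$. The restriction of $M$ to any $X\times\{y\}$ is then the kernel of the restriction of $\phi$, so it is divisorial of class $D_y$. Choose $y$ for which it is free at $x$. By Nakayama's lemma $M$ is cyclic, hence free, at $(x,y)$, and therefore at the generization $(x,\eta_Y)$.

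(2)$\Rightarrow$(3). The completed local ring at $(x,y)$ is $T=\widehat\cO_{X,x}[[t_1,\dots,t_n]]$, and its prime $\km_xT$ lies over $(x,\eta_Y)$. By Lemma~\ref{lem:RS} the stalk of $\cO(D)$ at $(x,y)$ has a free completion, so it is free.

Finally, (3) implies (1) and the last assertion by~\ref{sub:fibres}.
\end{proof}

\section{Formal arcs and Cartier divisors}\label{sec:arcs}

\subsection{}\label{sub:arcs}
Let $(B,\kn)$ be a complete noetherian local $\ik$-algebra which is a domain and has residue field $\ik$. For a $\ik$-vector space $V$, put
\[
V_B=\varprojlim_i\, V\otimes_\ik B/\kn^i .
\]
It contains $V$, and we denote the reduction map $V_B\to V$ by $v\mapsto\bar v$. An \emph{arc} is a local $\ik$-homomorphism $\gamma\colon B\to\ik[[t]]$. It induces maps $\gamma\colon V_B\to V[[t]]$ which are compatible with reduction. We need two observations.

\smallskip
(a) \emph{A $\ik$-linear map $V\to V'_B$ whose reduction $V\to V'$ is bijective induces a bijection $V_B\to V'_B$.} Indeed, each map $V\otimes B/\kn^i\to V'\otimes B/\kn^i$ is bijective on the graded pieces of the $\kn$-adic filtration.

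\smallskip
(b) \emph{If $v\in V_B$ and $\beta\in B$ are nonzero, there is an arc with $\gamma(v)\neq0$ and $\gamma(\beta)\neq0$.} Applying a suitable linear form on $V$, we may assume that $V=\ik$. We then need an arc which does not kill $b=v\beta\neq0$. If $b$ is a unit, take $B\to\ik\subset\ik[[t]]$. Otherwise extend $b$ to a system of parameters $b,b_2,\dots,b_d$, and choose a prime $\kq\supset(b_2,\dots,b_d)$ with $\dim B/\kq=1$. Then $b\notin\kq$, and the normalization of $B/\kq$ is a complete discrete valuation ring with residue field $\ik$, that is, $\ik[[t]]$.

\begin{lemma}\label{lem:lift}
Let $A$ be a $\ik$-algebra, $\phi\colon A_B^p\to A_B^q$ a matrix over the ring $A_B$, and $\beta$ a nonzero element of $B$. Suppose that the reduction map $\ker\gamma(\phi)\to\ker\bar\phi$ is surjective for every arc with $\gamma(\beta)\neq0$. Then $\ker\phi\to\ker\bar\phi$ is surjective.
\end{lemma}

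\begin{proof}
Put $N=\ker\bar\phi$, and choose decompositions of $\ik$-vector spaces
\[
A^p=N\oplus W,\qquad A^q=\bar\phi(W)\oplus V .
\]
By~\ref{sub:arcs}(a) we have $A_B^q=\phi(W_B)\oplus V_B$, and likewise $A[[t]]^q=\gamma(\phi)(W[[t]])\oplus V[[t]]$ for every arc $\gamma$. Given $e\in N$, write
\[
\phi(e)=\phi(w)+v,\qquad w\in W_B,\quad v\in V_B .
\]
Reducing this equation gives $\bar w=0$. If we show that $v=0$, then $e-w$ is an element of $\ker\phi$ which lifts $e$.

Let $\gamma$ be an arc with $\gamma(\beta)\neq0$. By hypothesis there is a $\ik$-linear section $N\to\ker\gamma(\phi)$ of the reduction map. Applying~\ref{sub:arcs}(a) to its sum with the inclusion of $W$, we get $A[[t]]^p=\ker\gamma(\phi)+W[[t]]$. The image of $\gamma(\phi)$ is therefore $\gamma(\phi)(W[[t]])$, and it meets $V[[t]]$ only in $0$. Since $\gamma(v)=\gamma(\phi)(e-\gamma(w))$ lies in both, $\gamma(v)=0$. By~\ref{sub:arcs}(b), $v=0$.
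\end{proof}

\begin{prop}\label{prop:axes}
Let $x$ and $y$ be closed points of normal varieties $X$ and $Y$. A divisor $D$ on $X\times Y$ which is Cartier at $(x,\eta_Y)$ and at $(\eta_X,y)$ is Cartier at $(x,y)$.
\end{prop}

\begin{proof}
Let $(A,\km)$ and $(B,\kn)$ be the completed local rings at $x$ and $y$. The completed local ring at $(x,y)$ is $T=A_B$, and all three are normal domains. We regard $\Spec A$ and $\Spec B$ as the closed subsets $V(\kn T)$ and $V(\km T)$ of $\Spec T$. Let $M$ be the completed stalk of $\cO(D)$. It is a divisorial $T$-module, and we must show that it is free. Write $M=\ker\phi$ as in~\ref{sub:matrix}, and put $N=\ker\bar\phi\subset A^p$.

Let $\Omega\subset\Spec T$ be the open set where $M$ is invertible. As $D$ is Cartier at $(x,\eta_Y)$, the set $\Omega$ contains $\Spec B[1/\beta]$ for some nonzero $\beta\in B$. As $D$ is Cartier at $(\eta_X,y)$, it is Cartier along $X_\reg\times\{y\}$, by Lemma~\ref{lem:fibres} with the factors exchanged. So $\Omega$ also contains the preimage $U\subset\Spec A$ of $X_\reg$. The complement of $U$ in $\Spec A$ has codimension at least two.

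Let $\gamma$ be an arc with $\gamma(\beta)\neq0$; such arcs exist by~\ref{sub:arcs}(b). Under $\gamma\colon T\to A[[t]]$, the prime $\km[[t]]$ lies over the point $\ker\gamma$ of $\Spec B[1/\beta]$. By~\ref{sub:matrix}, the module $\ker\gamma(\phi)$ is divisorial and is free at $\km[[t]]$. By Lemma~\ref{lem:RS} it is free. Again by~\ref{sub:matrix}, the map of reflexive $A$-modules
\[
A\simeq\ker\gamma(\phi)\otimes_{A[[t]]}A\longrightarrow N
\]
is bijective over $U$, hence bijective. Thus $N$ is free of rank one and the hypothesis of Lemma~\ref{lem:lift} holds. We obtain $s\in M$ such that $\bar s$ generates $N$.

Since $M/\kn M\to N$ is bijective over $U$, the element $s$ generates $M$ at every point of $U$. Suppose that $Ts\neq M$. Both modules being reflexive, the support of $M/Ts$ contains a prime $\kP$ of height one. Then $V(\kP)\cap\Spec A$ is a nonempty closed set disjoint from $U$, so its dimension is at most $\dim A-2$. But $T$ is a catenary local domain of dimension $\dim A+\dim B$, and the fibre dimension inequality for $B\to T/\kP$ gives
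\[
\dim T/(\kP+\kn T)\ \geq\ \dim T/\kP-\dim B\ =\ \dim A-1 .
\]
This contradiction shows that $M=Ts$.
\end{proof}

\section{Openness of the factorial locus}\label{sec:open}

\subsection{}\label{sub:alg}
Let $X$ be a normal variety. The group $\Cl_a(X)$ of \emph{algebraically trivial} classes is generated by the differences $D_c-D_{c'}$, where $C$ is a smooth projective curve, $D$ is a divisor on $X\times C$, and $c,c'\in C(\ik)$. It contains $D_y-D_{y'}$ for every smooth variety $Y$ and every divisor $D$ on $X\times Y$: join $y$ to $y'$ by an irreducible curve, pull back $\cO(D)|_{X_\reg\times Y}$ to the normalization of that curve, and extend over its smooth completion.

The theorem of N\'eron and Severi states that $\Cl(X)/\Cl_a(X)$ is finitely generated when $X$ is normal and projective~\cite[Th\'eor\`eme~3]{Kahn}. The same then holds for a normal affine variety, whose group is a quotient of that of a normal projective compactification.

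We denote by $X^a$ the set of points of $X$ at which every class in $\Cl_a(X)$ is Cartier. It is stable under generization.

\begin{prop}\label{prop:open}
For every normal variety $X$, the set $X^a$ is open.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of singular points $z$ with $\depth\cO_{X,z}=2$. It is finite. Indeed, on a singular affine open subset, the ideal of the singular locus contains a regular sequence $f,g$ by normality, and the points of $\Sigma$ in this subset are associated points of $\cO_X/(f,g)$. Let $F$ be the closure of the finite set $\Sigma\setminus X^a$. It is disjoint from $X^a$, and we shall prove that $X^a=X\setminus F$.

\emph{First step.} We must show that each generator $D_c-D_{c'}$ of $\Cl_a(X)$ is Cartier outside $F$. Subtracting $D_{c'}\times C$ from $D$, we may assume that $D_{c'}=0$, so that all the fibres of $D$ are algebraically trivial. Let $Z$ be the closed set of points $z\in X$ such that $D$ is not Cartier at $(z,c')$. By Lemma~\ref{lem:fibres}, the set $Z$ is disjoint from $X^a$, and $D_c$ is Cartier outside $Z$. It is thus enough to show that every generic point $z$ of $Z$ lies in $\Sigma$, for then $Z\subset F$.

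\emph{Second step.} Such a point $z$ is singular, so $A=\cO_{X,z}$ has depth at least two. Suppose that its depth is at least three. Let $R$ and $M$ be the stalks of $\cO_{X\times C}$ and $\cO(D)$ at $(z,c')$, and let $t$ be a local parameter at $c'$, so that $R/tR=A$. Write $M=\ker\phi$ as in~\ref{sub:matrix}. Since $R^p/M$ is torsion-free, $\overline M=M/tM$ embeds in $\ker(\phi\otimes A)$. This kernel is isomorphic to $A$ because $D_{c'}=0$, and the embedding is bijective outside $Z$. We get an exact sequence
\[
0\longrightarrow\overline M\longrightarrow A\longrightarrow Q\longrightarrow0
\]
with $Q$ of finite length. The assumption on the depth gives $\Ext^i_A(Q,A)=0$ for $i\leq2$, whence $\Hom_A(\overline M,A)=A$ and $\Ext^1_A(\overline M,A)=0$. As $t$ is a nonzerodivisor on $R$ and on $M$, we have $\Ext^i_R(M,A)=\Ext^i_A(\overline M,A)$. Applying $\Hom_R(M,-)$ to $0\to R\xrightarrow{t}R\to A\to0$ therefore gives an exact sequence
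\[
0\to M^\vee\xrightarrow{t}M^\vee\to A\to\Ext^1_R(M,R)\xrightarrow{t}\Ext^1_R(M,R)\to0 .
\]
Nakayama's lemma shows first that $\Ext^1_R(M,R)=0$, and then that $M^\vee$ is cyclic. So $M$ is free, which contradicts $z\in Z$.
\end{proof}

\begin{theorem}\label{th:open}
For every variety $X$, the set $X^\fact$ is open.
\end{theorem}

\begin{proof}
We may assume that $X$ is normal and affine. Choose divisors $E_1,\dots,E_r$ which generate $\Cl(X)/\Cl_a(X)$. Then $X^\fact$ is the intersection of the open set $X^a$ with the open sets on which $E_1,\dots,E_r$ are Cartier.
\end{proof}

\section{Factorial points of a product}\label{sec:prod}

\begin{theorem}\label{th:closed}
If $x\in X$ and $y\in Y$ are factorial closed points of two varieties, then $(x,y)$ is a factorial point of $X\times Y$. In particular, a product of locally factorial varieties is locally factorial.
\end{theorem}

\begin{proof}
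We may assume that $X$ and $Y$ are normal. Let $D$ be a divisor on $X\times Y$. For every $b\in Y_\reg(\ik)$ the class $D_b$ is Cartier at $x$, since $x$ is factorial. By Lemma~\ref{lem:fibres}, applied to $X\times Y_\reg$, the divisor $D$ is Cartier at $(x,\eta_Y)$. By symmetry it is Cartier at $(\eta_X,y)$, and by Proposition~\ref{prop:axes} it is Cartier at $(x,y)$. The last assertion follows because every point is a generization of a closed point.
\end{proof}

\begin{theorem}\label{th:prod}
For all varieties $X$ and $Y$, we have $(X\times Y)^\fact=X^\fact\times Y^\fact$.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:open} and~\ref{th:closed}, the right-hand side is a locally factorial open subvariety. Conversely, let $z$ be a normal point of $X\times Y$, with image $x$ in $X$. The map $\cO_{X,x}\to\cO_{X\times Y,z}$ is faithfully flat, so $\cO_{X,x}$ is normal. Extension of scalars along this map preserves divisorial modules and detects their freeness, so $\Cl(\cO_{X,x})$ injects into $\Cl(\cO_{X\times Y,z})$. Thus $x$ is factorial if $z$ is, and the same argument applies to $Y$.
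\end{proof}

\section{Extension to \texorpdfstring{$\IQ$}{Q}-factoriality}\label{sec:Q}

At a $\IQ$-factorial point, each fibre $D_y$ of a family has a Cartier multiple, but the multiple might depend on $y$. To deal with this, we place each generator of $\Cl_a(X)$ in a family parametrized by a group. The construction is classical.

\begin{lemma}\label{lem:jac}
Let $X$ be a normal variety and let $D_c-D_{c'}$ be one of the generators of $\Cl_a(X)$ described in~\ref{sub:alg}. There are an abelian variety $P$ and a divisor $E$ on $X\times P$ such that $\alpha\mapsto E_\alpha$ is a homomorphism $P(\ik)\to\Cl(X)$ whose image contains $D_c-D_{c'}$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $C$ and $\cU$ a universal line bundle on $J\times C$. Adding a multiple of $X\times\{c'\}$ to $D$, we may assume that $\cO(D)$ has degree zero on the fibres of $X_\reg\times C\to X_\reg$. There is then a morphism $u\colon X_\reg\to J$ such that $\cO(D)$ and $(u\times\id)^*\cU$ differ on $X_\reg\times C$ by a line bundle coming from $X_\reg$. Hence $D_c-D_{c'}$ is the class of $u^*(\cU_c\otimes\cU_{c'}^{-1})$, and $\cU_c\otimes\cU_{c'}^{-1}$ lies in $\Pic^0(J)$. Take $P=\Pic^0(J)$, and let $E$ represent the pull-back to $X_\reg\times P$ of the Poincar\'e bundle on $J\times P$.
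\end{proof}

\begin{prop}\label{prop:Q}
Let $X$ be a normal variety. If $\ik$ is algebraic over a finite field, then $\Cl_a(X)$ is a torsion group. Otherwise, $X^{\Qfact}\subset X^a$.
\end{prop}

\begin{proof}
Let $P$ and $E$ be as in Lemma~\ref{lem:jac}. In the first case $P(\ik)$ is a union of finite groups, which proves the assertion.

In the second case, every nonzero abelian variety over $\ik$ has a $\ik$-point of infinite order, by Frey and Jarden~\cite[Theorem~10.1]{FJ}. Let $x\in X^{\Qfact}$, let $G$ be the kernel of $P(\ik)\to\Cl(\cO_{X,x})$, and let $\overline G$ be its Zariski closure. The group $P(\ik)/G$ is torsion, so all $\ik$-points of the abelian variety $P/\overline G$ are torsion. Hence $G$ is dense in $P$. By Lemma~\ref{lem:fibres}, every $E_\alpha$ is then Cartier at $x$.
\end{proof}

\begin{theorem}\label{th:Qopen}
For every variety $X$, the set $X^{\Qfact}$ is open.
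\end{theorem}

\begin{proof}
We may assume that $X$ is normal and affine. Choose divisors $E_1,\dots,E_r$ which generate $\Cl(X)/\Cl_a(X)$, and let $X'$ be the open set on which all of them are $\IQ$-Cartier. By Proposition~\ref{prop:Q}, the set $X^{\Qfact}$ is $X'$ if $\ik$ is algebraic over a finite field, and is $X'\cap X^a$ otherwise. The latter is open by Proposition~\ref{prop:open}.
\end{proof}

\begin{theorem}\label{th:Qprod}
Assume that $\ik$ is not algebraic over a finite field. For all varieties $X$ and $Y$, we have $(X\times Y)^{\Qfact}=X^{\Qfact}\times Y^{\Qfact}$.
\end{theorem}

\begin{proof}
The injection of class groups in the proof of Theorem~\ref{th:prod} shows that the left-hand side is contained in the right-hand side. For the other inclusion we may assume, by Theorem~\ref{th:Qopen}, that $X$ and $Y$ are locally $\IQ$-factorial, and it suffices to consider a closed point $(x,y)$.

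Let $D$ be a divisor on $X\times Y$. Choose $a\in X_\reg(\ik)$ and $b\in Y_\reg(\ik)$. Let $E$ represent $D_b\in\Cl(X)$, let $F$ represent the class in $\Cl(Y)$ defined in the same way by $a$, and put
\[
D'=D-E\times Y-X\times F .
\]
For every $b'\in Y_\reg(\ik)$, the class $D'_{b'}=D_{b'}-D_b$ is algebraically trivial by~\ref{sub:alg}, hence Cartier at $x$ by Proposition~\ref{prop:Q}. By Lemma~\ref{lem:fibres} the divisor $D'$ is Cartier at $(x,\eta_Y)$, and by symmetry it is Cartier at $(\eta_X,y)$. By Proposition~\ref{prop:axes} it is Cartier at $(x,y)$. Since $E$ and $F$ are $\IQ$-Cartier, $D$ is $\IQ$-Cartier at $(x,y)$.
\end{proof}

\begin{rem}
The assumption on $\ik$ cannot be dropped. Over the algebraic closure of a finite field, the cone over a smooth plane cubic is $\IQ$-factorial while its square is not~\cite[Remarque~6.6]{BGS}. What fails there is the inclusion $X^{\Qfact}\subset X^a$: the differences of two rulings are algebraically trivial, and their classes at the vertex have finite but unbounded order.
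\end{rem}

\end{document}
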